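\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Ex{\mathbb{E}}
\renewcommand\Pr{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf{1}}
\newcommand\ba{\mathbf{a}}
\newcommand\be{\mathbf{e}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof for multicolour Ramsey numbers]{A short proof of the exponential improvement for multicolour Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balister, Bollob\'as, Campos, Griffiths, Hurley, Morris, Sahasrabudhe and Tiba showed that the $r$-colour Ramsey numbers satisfy
$$R_r(k) \le e^{-\delta k} r^{rk}$$
for some $\delta = \delta(r) > 0$ and all large $k$. We give a short self-contained proof, with $\delta = 2^{-30} r^{-4}$. Their book algorithm and its analysis are replaced by a one-step induction, their geometric lemma is reduced to a union bound, and their regularisation procedure is replaced by a single extremal choice.
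\end{abstract}

\maketitle

\section{Introduction}

How large must $n$ be to force a monochromatic $K_k$ whenever the edges of $K_n$ are coloured with $r$ colours? The least such $n$, which exists by the theorem of Ramsey~\cite{R30}, is denoted by $R_r(k)$. Erd\H{o}s and Szekeres~\cite{ESz} proved in 1935 that $R_r(k) \le r^{rk}$, and Erd\H{o}s~\cite{E47} showed in 1947 that the growth in $k$ really is exponential. For two colours, Thomason~\cite{T88}, Conlon~\cite{C09} and Sah~\cite{S23} reduced the upper bound by subexponential factors, before Campos, Griffiths, Morris and Sahasrabudhe~\cite{CGMS} gained an exponential factor in 2023. The following year Balister, Bollob\'as, Campos, Griffiths, Hurley, Morris, Sahasrabudhe and Tiba~\cite{B+} did the same for any number of colours.

\begin{theorem}[\cite{B+}]\label{thm:main}
Let $r \ge 2$. There is a constant $\delta > 0$, depending only on $r$, such that
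$$R_r(k) \le e^{-\delta k} r^{rk}$$
whenever $k$ is large enough.
\end{theorem}

Their proof, which is also discussed in the surveys~\cite{M,W}, gives $\delta = 2^{-160} r^{-12}$ for $k \ge 2^{200} r^{20}$. The dependence on $r$ has since been improved by Narang and Tang~\cite{NT}, Jo~\cite{J}, and Yang and Mao~\cite{YM}, the last of whom reach $\delta = \Omega\big( 1/\log^2(2r) \big)$. Each of these proofs runs a version of the multicolour book algorithm of~\cite{B+}, and has to control the densities, the number and total size of the density boosts, and the sizes of the sets along the whole run.

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:main}. It yields $\delta = 2^{-30} r^{-4}$ for $k \ge 2^{90} r^{12}$, which contains the quantitative result of~\cite{B+}, though not those of~\cite{J,YM}.

The main new idea is to write the density in each colour as $p + 1/h$, and to keep track of~$h$. In this coordinate every step of the argument spends a whole number of units from one budget, at a fixed price per unit. The book theorem then follows by induction on the budget, and nothing like the six lemmas of~\cite[Section~4]{B+} is needed. There are two further simplifications. The geometric input comes from a union bound, taken with respect to a product weight, with no need for a multivariate function of prescribed sign. Finally, one extremal choice of the clique sizes supplies both the minimum degree condition and the upper bound on books that gives the contradiction.

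Much of the strategy is inherited. Building one book in each colour from a common reservoir, the alternative between colour steps and density boosts, the positivity of mixed moments, and the function $\cosh\sqrt{x}$ all come from~\cite{B+}, which builds on~\cite{CGMS}. Gupta, Ndiaye, Norin and Wei~\cite{GNNW} earlier replaced the algorithm of~\cite{CGMS} by an induction with a different invariant; their argument covers two colours and some off-diagonal multicolour cases. Our key lemma is a variant of~\cite[Lemma~3.1]{B+} with constants of the order obtained in~\cite{NT}, and related non-negative weights appear in~\cite{NT,YM}. The last step is close in spirit to Jo's induction~\cite{J} against the entropy form of the Erd\H{o}s--Szekeres bound, and reads off degrees from smaller Ramsey numbers as in~\cite{T88,C09}. No result of these papers is used in the proof.

Section~\ref{sec:book} contains the statements of the book theorem and the key lemma. We prove the lemma in Section~\ref{sec:key} and the theorem in Section~\ref{sec:induction}, and obtain Theorem~\ref{thm:main} in Section~\ref{sec:final}.

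\section{The Book Theorem}\label{sec:book}

Fix $r \ge 2$. In an $r$-edge-coloured complete graph, let $N_i(x)$ be the set of vertices joined to $x$ in colour~$i$, and let $N_i(T) = \bigcap_{x \in T} N_i(x)$, so that $N_i(\emptyset)$ is the whole vertex set. A clique $T$ of colour $i$ together with a subset of $N_i(T)$ is called a \emph{book}. If colour $i$ behaved like a random graph of density $p$, then $N_i(T)$ would contain a proportion $p^{|T|}$ of the vertices. The book theorem says that in some colour we can do almost as well as this. Throughout Sections~\ref{sec:book}--\ref{sec:induction}, fix $\eps \in (0,1]$ and set
$$L = r^{24r/\sqrt{\eps}}.$$

\begin{theorem}\label{thm:book}
Let $X,Y_1,\ldots,Y_r$ be non-empty, not necessarily disjoint, sets of vertices in an $r$-edge-coloured complete graph. For each $i \in [r]$, let $t_i \ge 0$ be an integer, let $p_i, h_i > 0$ be real numbers, and set $c_i = (1+\eps)t_i + h_i$. Suppose that
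\begin{equation}\label{eq:hyp}
|X| \ge L^{c_1 + \cdots + c_r} \qquad \text{and} \qquad |N_i(x) \cap Y_i| \ge \bigg( p_i + \frac{1}{h_i} \bigg) |Y_i|
\end{equation}
for all $x \in X$ and $i \in [r]$. Then for some $i \in [r]$ there is a clique $T \subset X$ of colour $i$ with
$$|T| = t_i \qquad \text{and} \qquad |N_i(T) \cap Y_i| \ge p_i^{c_i} |Y_i|.$$
\end{theorem}

We think of $c_i$ as the budget of colour $i$. The inductive step will make one of two moves in some colour~$i$:
$$(t_i,h_i) \to (t_i - 1,\, h_i + \eps) \qquad \text{or} \qquad (t_i,h_i) \to (t_i,\, h_i - j),$$
where $j$ is a positive integer. The first adds a vertex to the clique and gives up a little density; it spends one unit of $c_i$. The second boosts the density, and spends $j$ units. For each unit spent we may shrink $X$ by a factor of $L$, and $Y_i$ by a factor of $1/p_i$. The following key lemma will show that one of the two moves is always affordable.

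\begin{lemma}\label{lem:key}
Let $Z_1,\ldots,Z_r$ be real positive semidefinite matrices, with rows and columns indexed by a finite non-empty set $X$, and choose $x,y \in X$ independently and uniformly at random. Then at least one of the following holds:
\begin{itemize}
\item[$(a)$] $\Pr\big( Z_i(x,y) \ge -\eps/2 \text{ for all } i \in [r] \big) \ge (r+1)/L$;\smallskip
\item[$(b)$] $\Pr\big( Z_i(x,y) \ge 4j^2 \big) \ge L^{-j}$ for some $i \in [r]$ and some integer $j \ge 1$.
\end{itemize}
\end{lemma}

In the application, $Z_i / h_i^2$ will be a lower bound for a change in density. This is the natural scale, since the derivative of $1/h$ is $-1/h^2$. It is quadratic in the surplus density $1/h_i$, whereas the scale used in~\cite{B+} is linear in the surplus and depends on the size of the clique. This is the change that allows the steps to be accounted for one at a time.

\section{Proof of the Key Lemma}\label{sec:key}

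We use the Schur product theorem~\cite{Sch}: the entrywise product of positive semidefinite matrices is positive semidefinite. (The entrywise product of Gram matrices is the Gram matrix of the tensor products of the vectors.) The idea is to weight the pairs $(x,y)$ so that each of the $r$ events $Z_i(x,y) < -\eps/2$ has at most a $1/(2r)$ share of the total weight.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Abbreviate the random variable $Z_i(x,y)$ to $Z_i$. The entries of a positive semidefinite matrix have a non-negative sum, so every monomial in $Z_1,\ldots,Z_r$ has non-negative expectation, by Schur's theorem. The same is therefore true of every everywhere-convergent power series in $Z_1,\ldots,Z_r$ with non-negative coefficients.

The series $\cosh\sqrt{w} = \sum_{m \ge 0} w^m/(2m)!$ equals $\cos\sqrt{-w}$ when $w \le 0$, and lies between $e^{\sqrt{w}}/2$ and $e^{\sqrt{w}}$ when $w \ge 0$. Hence
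$$g(z) = \cosh^2 \Big( 2 (\log r) \sqrt{1 + 2z/\eps} \Big)$$
is an everywhere-convergent power series in $z$ with non-negative coefficients, is non-negative on $\R$, and satisfies
\begin{equation}\label{eq:g}
g(0) \ge \frac{r^4}{4} \ge 2r, \qquad g(z) \le 1 \ \text{ if } z \le -\frac{\eps}{2}, \qquad g(z) \le r^{12j/\sqrt{\eps}} \ \text{ if } z \le 4j^2
\end{equation}
for every integer $j \ge 1$, the last bound because $1 + 8j^2/\eps \le 9j^2/\eps$. Set
$$G = \prod_{\ell = 1}^r g(Z_\ell) \qquad \text{and} \qquad G_i = \prod_{\ell \ne i} g(Z_\ell).$$
Both $G - g(0) G_i$ and $G - g(0)^r$ have non-negative coefficients, so $\Ex[G] \ge 2r \cdot \Ex[G_i]$ and $\Ex[G] \ge 4r^2$. Let $E$ be the event in~$(a)$. If $E$ fails then $G \le G_i$ for some $i$, by~\eqref{eq:g}, and so
\begin{equation}\label{eq:union}
\Ex[G \one_E] \ge \Ex[G] - \sum_{i = 1}^r \Ex[G_i] \ge \frac{\Ex[G]}{2} \ge 2r^2.
\end{equation}
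On the other hand, \eqref{eq:g} gives $G \le L^{j/2}$ whenever $\max_i Z_i < 4j^2$. Splitting according to the least such $j \ge 1$, we see that if $(a)$ and $(b)$ were both false, then we would have
\begin{align*}
\Ex[G \one_E] & \le L^{1/2} \, \Pr(E) + \sum_{j \ge 1} L^{(j+1)/2} \sum_{i = 1}^r \Pr\big( Z_i \ge 4j^2 \big)\\
& \le \frac{r+1}{L^{1/2}} + r \sum_{j \ge 1} L^{(1-j)/2} \le 1 + 2r.
\end{align*}
This contradicts~\eqref{eq:union}, since $r \ge 2$.
\end{proof}

\section{Proof of the Book Theorem}\label{sec:induction}

It remains to apply the key lemma to the Gram matrices of the neighbourhoods, and to check that its two outcomes pay for the two moves.

\begin{proof}[Proof of Theorem~\ref{thm:book}]
We use induction on $\lfloor c \rfloor$, where $c = c_1 + \cdots + c_r$. Note that~\eqref{eq:hyp} forces $p_i < 1 < h_i$ for each $i$. If some $t_i = 0$ then we can take $T = \emptyset$, so assume that every $t_i \ge 1$. In particular $c \ge 1$ and $|X| \ge L$.

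For $x,y \in X$ and $i \in [r]$, let $A_i(x) = N_i(x) \cap Y_i$, and define
$$\sigma_i(x) = \frac{\one_{A_i(x)}}{|A_i(x)|} - \frac{\one_{Y_i}}{|Y_i|} \in \R^{Y_i} \quad \text{and} \quad Z_i(x,y) = h_i^2 \bigg( p_i + \frac{1}{h_i} \bigg) |Y_i| \, \big\langle \sigma_i(x), \sigma_i(y) \big\rangle.$$
Each $Z_i$ is positive semidefinite. Expanding the inner product and applying~\eqref{eq:hyp} to $|A_i(y)|$, we find that the colour-$i$ density of $y$ in $A_i(x)$ satisfies
\begin{equation}\label{eq:density}
d_i(x,y) := \frac{|A_i(x) \cap A_i(y)|}{|A_i(x)|} = |A_i(y)| \bigg( \big\langle \sigma_i(x), \sigma_i(y) \big\rangle + \frac{1}{|Y_i|} \bigg) \ge p_i + \frac{1}{h_i} + \frac{Z_i(x,y)}{h_i^2},
\end{equation}
since the bracket is non-negative. Now apply Lemma~\ref{lem:key}, and fix a vertex $x \in X$ for which the resulting event has at least its average probability over the choice of $y$.

\medskip\noindent
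\emph{Case $(a)$: a colour step.} Discard $x$ from the set of suitable $y$, and take the most popular colour $i$ on the edges from $x$ to the rest. This gives a set $X' \subset N_i(x) \cap X$ of size at least $\big( (r+1)|X|/L - 1 \big)/r \ge |X|/L$ such that, by~\eqref{eq:density} and since $h_i + \eps \le 2h_i$,
$$d_i(x,y) - p_i \ge \frac{1}{h_i} - \frac{\eps}{2h_i^2} \ge \frac{1}{h_i + \eps} \qquad \text{for all } y \in X'.$$
Set $(t_i',h_i') = (t_i - 1, h_i + \eps)$ and $j = 1$.

\medskip\noindent
\emph{Case $(b)$: a density boost.} We have a colour $i$, an integer $j \ge 1$, and a set $X' \subset X$ of size at least $|X|/L^j$ on which $Z_i(x,y) \ge 4j^2$. Since $d_i(x,y) \le 1$, it follows from~\eqref{eq:density} first that $j \le h_i/2$, and then that
$$d_i(x,y) - p_i \ge \frac{1}{h_i} + \frac{2j}{h_i^2} \ge \frac{1}{h_i - j} \qquad \text{for all } y \in X'.$$
Set $(t_i',h_i') = (t_i, h_i - j)$.

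\medskip
In either case, replace $(X,Y_i,t_i,h_i)$ by $(X',A_i(x),t_i',h_i')$, and leave the other colours alone. This lowers $c_i$ by exactly $j$ and preserves~\eqref{eq:hyp}, so the induction hypothesis provides a clique $T' \subset X'$. If it does so in a colour other than $i$, then $T = T'$ is as required. Otherwise, take $T = T' \cup \{x\}$ in Case~$(a)$ and $T = T'$ in Case~$(b)$. Then $T$ is a clique of colour $i$ and size $t_i$, and
$$|N_i(T) \cap Y_i| \ge |N_i(T') \cap A_i(x)| \ge p_i^{c_i - j} |A_i(x)| \ge p_i^{c_i} |Y_i|,$$
because $|A_i(x)| \ge p_i |Y_i|$ and $j \ge 1$.
\end{proof}

\section{From Books to the Bound on $R_r(k)$}\label{sec:final}

We finish by proving Theorem~\ref{thm:main} in the following explicit form.

\begin{theorem}\label{thm:quant}
If\/ $r \ge 2$, $\delta = 2^{-30} r^{-4}$ and\/ $k \ge \delta^{-3}$, then $R_r(k) \le e^{-\delta k} r^{rk}$.
\end{theorem}

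Fix $r$, $\delta$ and $k$ as in the statement. For a vector $\ba = (a_1,\ldots,a_r)$ with positive entries, set
$$|\ba| = \sum_{i = 1}^r a_i \qquad \text{and} \qquad M(\ba) = \prod_{i = 1}^r \bigg( \frac{|\ba|}{a_i} \bigg)^{a_i}, \qquad \text{so that} \qquad \frac{\partial}{\partial a_i} \log M(\ba) = \log \frac{|\ba|}{a_i} > 0.$$
When the entries are integers, let $R(\ba)$ be the least $n$ such that every $r$-colouring of $E(K_n)$ has, for some $i$, a copy of $K_{a_i}$ in colour $i$. Writing $\be_i$ for the $i$th unit vector, the recursion $R(\ba) \le \sum_i R(\ba - \be_i)$ of Erd\H{o}s and Szekeres~\cite{ESz} gives $R(\ba) \le \prod_i q_i^{-a_i}$ for all positive $q_1,\ldots,q_r$ with sum $1$, by induction. In particular, $R(\ba) \le M(\ba)$.

The next lemma turns a counterexample to Theorem~\ref{thm:quant} into a colouring in which all books are small.

\begin{lemma}\label{lem:extremal}
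Suppose that $R_r(k) > e^{-\delta k} r^{rk}$. Then there are numbers $q_1,\ldots,q_r \ge 1/(2r)$ with sum $1$, and an $r$-colouring of\/ $E(K_n)$ with $n \ge r^{rk/4}$, such that
\begin{equation}\label{eq:small}
|N_i(T)| \le q_i^s \exp\bigg( 2\delta s - \frac{s^2}{6k} \bigg) \, n
\end{equation}
for every $i \in [r]$ and every clique $T$ of colour $i$ and size $s \le k/2$.
\end{lemma}

\begin{proof}
Choose $\ba \in [k]^r$ to maximise $e^{2\delta|\ba|} R(\ba) / M(\ba)$. The value at $(k,\ldots,k)$ exceeds $e^{2\delta rk - \delta k}$, so the same is true at $\ba$. Since $R(\ba) \le M(\ba)$, it follows that $|\ba| > rk - k/2$. Thus every $a_i > k/2$, and $q_i = a_i / |\ba|$ lies between $1/(2r)$ and $2/3$. Since $|\ba| \le rk$ and $M$ is increasing, it also follows that
$$R(\ba) \ge e^{-\delta k} M(\ba) \ge e^{-\delta k} r^{rk/2}.$$
Hence $n = R(\ba) - 1 \ge r^{rk/4}$. Take a colouring of $E(K_n)$ with no $K_{a_i}$ in colour $i$ for any~$i$.

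For $s \le k/2$ we have
$$\log \frac{M(\ba)}{M(\ba - s\be_i)} = \int_0^s \log \frac{|\ba| - z}{a_i - z} \, \mathrm{d}z \ge s \log \frac{1}{q_i} + \frac{s^2}{6k},$$
because the integrand starts at $\log(1/q_i)$ and has derivative at least $1/a_i - 1/|\ba| \ge 1/(3k)$. By the choice of $\ba$, it follows that $R(\ba - s\be_i) \le \theta R(\ba)$, where $\theta = q_i^s e^{2\delta s - s^2/(6k)} \le 1$. Finally, if $T$ is a clique of colour $i$ and size $s$, then $|N_i(T)| \le R(\ba - s\be_i) - 1 \le \theta n$.
\end{proof}

We use~\eqref{eq:small} twice: with $s = 1$ to verify the hypothesis of the book theorem, and with $s$ linear in $k$ to contradict its conclusion.

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Suppose that the bound fails, and take the colouring given by Lemma~\ref{lem:extremal}. By~\eqref{eq:small} with $s = 1$, every degree in colour $\ell$ is at most $(1+3\delta) q_\ell n$. Summing over $\ell \ne i$ and using $\delta n \ge 1$, we obtain
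$$|N_i(x)| \ge n - 1 - (1+3\delta)(1 - q_i) n \ge (q_i - 4\delta) n$$
for every vertex $x$ and colour $i$. We may therefore try to apply Theorem~\ref{thm:book} to the sets $X = Y_1 = \cdots = Y_r = V(K_n)$, with
$$\eps = \delta, \qquad p_i = q_i - 5\delta, \qquad h_i = 1/\delta \qquad \text{and} \qquad t_i = t = \lceil 200 r \delta k \rceil \le k/2.$$
Only the size of $X$ needs to be checked. Since $t \ge \delta^{-2}$, we have $c_i \le (1+2\delta) t \le 2^8 r \delta k$, so
$$\log_r \big( L^{c_1 + \cdots + c_r} \big) \le \frac{24r}{\sqrt{\delta}} \cdot 2^8 r^2 \delta k = \frac{3rk}{16} \le \log_r n.$$
We thus obtain a colour $i$ and a clique $T$ of colour $i$ and size $t$ with
$$|N_i(T)| \ge p_i^{(1+2\delta)t} \, n \ge q_i^t e^{-22 r \delta t} \, n,$$
where we used the bounds $p_i \ge (1 - 10r\delta) q_i \ge e^{-20r\delta} q_i$ and $p_i \ge 1/(3r) \ge e^{-r}$. Comparing this with~\eqref{eq:small} gives $t/(6k) \le 22r\delta + 2\delta \le 23r\delta$. Hence $t \le 138 r \delta k$, contrary to the choice of~$t$.
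\end{proof}

\begin{thebibliography}{99}

\bibitem{B+} P.~Balister, B.~Bollob\'as, M.~Campos, S.~Griffiths, E.~Hurley, R.~Morris, J.~Sahasrabudhe and M.~Tiba, Upper bounds for multicolour Ramsey numbers, \emph{J. Amer. Math. Soc.} \textbf{39} (2026), 765--780. Numbering follows arXiv:2410.17197.

\bibitem{CGMS} M.~Campos, S.~Griffiths, R.~Morris and J.~Sahasrabudhe, An exponential improvement for diagonal Ramsey, \emph{Ann. of Math.} (2026); arXiv:2303.09521.

\bibitem{C09} D.~Conlon, A new upper bound for diagonal Ramsey numbers, \emph{Ann. of Math.} \textbf{170} (2009), 941--960.

\bibitem{E47} P.~Erd\H{o}s, Some remarks on the theory of graphs, \emph{Bull. Amer. Math. Soc.} \textbf{53} (1947), 292--294.

\bibitem{ESz} P.~Erd\H{o}s and G.~Szekeres, A combinatorial problem in geometry, \emph{Compositio Math.} \textbf{2} (1935), 463--470.

\bibitem{GNNW} P.~Gupta, N.~Ndiaye, S.~Norin and L.~Wei, Optimizing the CGMS upper bound on Ramsey numbers, arXiv:2407.19026.

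\bibitem{J} S.~Jo, An improved upper bound for multicolour Ramsey numbers, arXiv:2609.04596.

\bibitem{M} R.~Morris, Some recent results in Ramsey theory, arXiv:2601.05221.

\bibitem{NT} I.~Narang and Y.~Tang, Schrijver number quasi-tensorization and multicolor Ramsey bounds via robust OR polynomials, arXiv:2607.25023.

\bibitem{R30} F.~P.~Ramsey, On a problem of formal logic, \emph{Proc. London Math. Soc.} \textbf{30} (1930), 264--286.

\bibitem{S23} A.~Sah, Diagonal Ramsey via effective quasirandomness, \emph{Duke Math. J.} \textbf{172} (2023), 545--567.

\bibitem{Sch} I.~Schur, Bemerkungen zur Theorie der beschr\"ankten Bilinearformen mit unendlich vielen Ver\"anderlichen, \emph{J. Reine Angew. Math.} \textbf{140} (1911), 1--28.

\bibitem{T88} A.~Thomason, An upper bound for some Ramsey numbers, \emph{J. Graph Theory} \textbf{12} (1988), 509--517.

\bibitem{W} Y.~Wigderson, Upper bounds on diagonal Ramsey numbers (after Campos, Griffiths, Morris, and Sahasrabudhe), S\'eminaire Bourbaki, Exp.~1230; arXiv:2411.09321.

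\bibitem{YM} G.~Yang and Y.~Mao, New upper bound for multicolor Ramsey numbers, arXiv:2608.01962.

\end{thebibliography}

\end{document}
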